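# Symmetry Breaking in the Unraveling of Quantum Brownian Motion: A Sharp Condition for Classical Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the trajectories of the pointer state unraveling of quantum Brownian motion become classical. Started in a pointer state of the free particle, the exact orthogonal-jump process never diffuses, because it preserves a reflection symmetry. We let each jump miss orthogonality by a small angle $\pm\delta$, which changes neither the master equation nor the pointer states. We prove that every initial state then localizes, uniformly in time and in any smooth potential of bounded curvature. The centroid converges to the Langevin process whenever $\ln(1/\delta)\ll\kappa^2$, where $\kappa$ is the semiclassical parameter. For the free particle this condition is also necessary, and the bounds on the widths are attained.

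## I. Introduction

A particle in a thermal gas is seen to follow one diffusive path, although its density matrix spreads over all such paths. Decoherence theory accounts for this with pointer states, localized wave packets that are robust against the environment [1]. To make the account a derivation, one needs an ensemble of pure-state trajectories that reproduces the density matrix, stays localized, and moves classically.

A natural candidate is Diósi's orthogonal-jump unraveling [2], whose deterministic part has the pointer states as solitons [3,4]. Sörgel and Hornberger [5] applied it to the quantum Brownian motion (QBM) of a free particle and found Gaussian pointer states. They reached the Langevin equation through a model in which a jump splits the packet in two and a small asymmetry instantly restores a single packet. Their simulations support the conclusion, but show that the restoration is not instantaneous. Homa and Diósi [6] later found localization numerically in the frictionless case and noted that an analytic proof was missing. We know of none since.

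For diffusive unravelings, localization of the free particle is established [7–9], and a Langevin limit in a potential was conjectured in [10]. Rigorous correspondence theorems for Lindblad equations [11,12] concern the density matrix and do not determine how a prescribed jump unraveling behaves.

The difficulty is that the process does not supply the asymmetry assumed in [5]. A reflection-symmetric state remains symmetric forever, so for a pointer state the claimed diffusion fails in the exact process. In this article we make the asymmetry an explicit parameter and find how much of it is needed. An exponentially small amount suffices, and we obtain the sharp exponent. No Gaussian approximation, separation of wave packets, or assumption on the restoration time is used, and anharmonic potentials are allowed.

Section II introduces the master equation and the unraveling, and Sec. III states the results. Section IV proves localization. Section V treats the motion of the centroid, and Sec. VI concludes. The central instability estimate is proved in the Appendix.

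## II. Quantum Brownian motion

### A. Master equation

We use the dimensionless units of [5], in which $[x,p]=i/\kappa$ with $\kappa=k_BT_{\rm env}/2\gamma\hbar\ge1$. Here $\gamma$ is the friction constant, and $\kappa\to\infty$ is the semiclassical limit. The Lindblad operator and the Hamiltonian are

$$
L=\sqrt2\Big(\kappa x+\frac i4p\Big),\qquad H=\kappa\Big(\frac{p^2}2+U(x)+\frac14\{x,p\}\Big). \tag{1}
$$

The potential $U$ is smooth, with bounded derivatives of order two and higher. Reference [5] treats $U=0$. The letters $C,c$ denote positive constants that depend only on $\sup|U''|$ and may change from line to line.

The master equation is specified by the Heisenberg derivative

$$
\mathcal HO=\partial_tO+i[H,O]+L^\dagger OL-\tfrac12\{L^\dagger L,O\}.
$$

One has $[L,L^\dagger]=1$, $|[x,L]|^2=1/8\kappa^2$, $|[p,L]|^2=2$, and

$$
\mathcal Hx=p,\qquad \mathcal Hp=-p-U'(x),\qquad \mathcal Hf(x)=\tfrac12\{p,f'\}+\frac{f''}{16\kappa^2}. \tag{2}
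$$

### B. Unraveling of the master equation

For a normalized state $\psi$, let $\bar x,\bar p$ be the means and $V_x,V_p$ the variances. Put

$$
\ell=\langle L\rangle,\qquad J=L-\ell,\qquad r=\|J\psi\|^2=2\kappa^2V_x+\tfrac18V_p-\tfrac12 .
$$

Between jumps the state obeys

$$
\dot\psi=G\psi,\qquad G=-iH-\tfrac12L^\dagger L+\ell^*L+\tfrac12(r-|\ell|^2). \tag{3}
$$

Up to a phase, this is the nonlinear pointer state equation of [3,5]. Note that $G+G^\dagger=r-J^\dagger J$. For $U=0$ its solitons are Gaussians with $V_x\sim\kappa^{-3/2}/2$ and $V_p\sim\kappa^{-1/2}$ [5].

There are two kinds of jump, each occurring at rate $R/2$:

$$
\psi\to\psi_\pm=\frac{J_\pm\psi}{\sqrt R},\qquad J_\pm=J\pm\delta\sqrt r,\qquad R=(1+\delta^2)r. \tag{4}
$$

For $\delta=0$ this is the process of [5]. For $\delta>0$ the new state misses orthogonality to $\psi$ by the angle $\pm\arctan\delta$. Shifting a jump operator in this way is the usual local-oscillator freedom [13].

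For a quantity $f$ along a trajectory, $\dot f$ is its derivative between jumps, and $\Delta_\pm f$ is the change that a jump would cause now. Its drift and variance rate are

$$
\mathcal Af=\dot f+\frac R2\sum_\pm\Delta_\pm f,\qquad \mathcal Q[f]=\frac R2\sum_\pm|\Delta_\pm f|^2 .
$$

Thus $f-\int\mathcal Af\,dt$ is a local martingale with predictable quadratic variation $\int\mathcal Q[f]dt$, and $\mathcal A|f|^2=2\,\mathrm{Re}(f^*\mathcal Af)+\mathcal Q[f]$.

Direct expansion gives

$$
\mathcal HO=\partial_tO+G^\dagger O+OG+J^\dagger OJ-rO. \tag{5}
$$

Since $\frac12\sum_\pm J_\pm^\dagger OJ_\pm=J^\dagger OJ+\delta^2rO$, it follows that

$$
\mathcal A\langle O\rangle=\langle\mathcal HO\rangle,\qquad 
\mathcal A\|O\psi\|^2=2\,\mathrm{Re}\langle O\psi|(\mathcal HO)\psi\rangle+\|[O,L]\psi\|^2. \tag{6}
$$

The process therefore unravels the same master equation for every $\delta$.

Initial states are Schwartz functions. Equation (3) is semilinear parabolic, because $L^\dagger L$ is an oscillator Hamiltonian. It has a unique Schwartz solution as long as $\ell$ is bounded, and jumps preserve this class. The estimate (10) below excludes blow-up and accumulation of jumps. Drift inequalities are applied up to localizing stopping times, which are then removed by Fatou's lemma.

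## III. Pointer states and their classical trajectories

The results are governed by

$$
\Lambda=\ln\frac1\delta,\qquad \varepsilon=\Big(\frac{\Lambda}{\kappa^2}\Big)^{1/4}.
$$

Below, $\delta_0<1/3$ and $\varepsilon_0$ are positive constants depending only on $\sup|U''|$.

**Result 1 (localization).** *For $0<\delta\le\delta_0$, $\varepsilon\le\varepsilon_0$, every initial state and all $t\ge0$,*

$$
\mathrm E\big[V_x+\varepsilon^2V_p\big](t)\le Ce^{-ct/\varepsilon}\big(V_x+\varepsilon^2V_p\big)(0)+C\varepsilon^3. \tag{7}
$$

After a short transient, the mean variances thus exceed those of a pointer state by factors of at most $C\Lambda^{3/4}$ and $C\Lambda^{1/4}$.

**Result 2 (classical limit).** *Let $\kappa\to\infty$ with $\delta=\delta(\kappa)\in(0,\delta_0]$ and*

$$
\ln(1/\delta)/\kappa^2\to0. \tag{8}
$$

*Suppose that the initial centroids converge and the initial variances tend to zero. Then $(\bar x_t,\bar p_t)$ converges in law, in the topology of uniform convergence on bounded time intervals, to the solution of*

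$$
dx=p\,dt,\qquad dp=-\big(p+U'(x)\big)dt+\sqrt2\,dW. \tag{9}
$$

**Result 3 (sharpness).** *Let $U=0$, and start in the pointer state centered at the origin.*

- *(a) If $\delta=0$, then $\bar x_t=\bar p_t=0$ for all $t$.*
- *(b) If $\delta(\kappa)\in(0,\delta_0]$, the centroid converges to (9) if and only if (8) holds.*
- *(c) If $0<\delta\le\delta_0$ and $\varepsilon\le\varepsilon_0$, then $\sup_t\mathrm EV_x$ lies between $c\varepsilon^3$ and $C\varepsilon^3$, and $\sup_t\mathrm EV_p$ lies between $c\varepsilon$ and $C\varepsilon$.*

## IV. Localization of the quantum trajectories

### A. Growth of the widths

Let $(x_{\rm cl},p_{\rm cl})$ solve (9) without noise, starting from the initial centroid. Define

$$
\xi=x-x_{\rm cl},\qquad \eta=p-p_{\rm cl},\qquad Z=\|\xi\psi\|^2+\|\eta\psi\|^2,\qquad \sigma^2=V_x+V_p .
$$

Then $Z\ge\sigma^2\ge r/2\kappa^2$, and $Z=\sigma^2$ at $t=0$. By (2), $\mathcal H\xi=\eta$ and $\|(\mathcal H\eta)\psi\|\le C\sqrt Z$. Hence (6) gives $\mathcal AZ\le CZ+3$. For $t\le h\le1$, the supermartingale inequalities yield

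$$
\mathrm EZ_t\le C(\sigma_0^2+h),\qquad \mathrm P\Big(\sup_{t\le h}Z_t\ge z\Big)\le\frac{C(\sigma_0^2+h)}z. \tag{10}
$$

Next take $O_t=\xi-t\eta$, for which $\mathcal HO_t=-t\,\mathcal H\eta$. For $t\le h$ and $1/\kappa\le h\le1$, Eq. (6) gives

$$
\mathcal A\|O_t\psi\|^2\le h^{-1}\|O_t\psi\|^2+Ch^3Z+Ch^2 .
$$

Since $\|O_t\psi\|^2$ dominates the quantum variance of $x-tp$, Gronwall's inequality implies

$$
\mathrm E\,\mathrm{Var}_{\psi_t}(x-tp)\le C\big(V_x(0)+h^4\sigma_0^2+h^3\big). \tag{11}
$$

Finally, write $r=\|L\psi\|^2-|\ell|^2$ and use $J\psi\perp\psi$. With $L_{\rm cl}=\sqrt2(\kappa\xi+i\eta/4)$ one finds

$$
\mathcal A\sqrt r=\frac{\mathrm{Re}\langle J\psi|(\mathcal HL_{\rm cl})\psi\rangle}{\sqrt r}-\frac{\mathcal S}{2\sqrt r},\qquad \mathcal S=\mathcal Q[\ell]+\mathcal Q[\sqrt r]. \tag{12}
$$

The first term is at most $C\kappa\sqrt Z$ in modulus. Therefore

$$
\mathrm E\int_0^t\frac{\mathcal S}{\sqrt r}\,ds\le2\sqrt{r_0}+C\kappa\int_0^t\mathrm E\sqrt Z\,ds. \tag{13}
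$$

To cover $r=0$, where the integrand is set to zero, replace $r$ by $r+\nu$ and let $\nu\downarrow0$.

As in the diffusive case [7], fluctuations drive the localization. Here, however, the fluctuation rate $\mathcal S$ can vanish on arbitrarily wide states when $\delta=0$, and it has no useful pointwise lower bound for tiny $\delta$.

### B. Stochastic dynamics of a wide state

Call a state *wide* if

$$
\sqrt r\ge M\kappa\varepsilon\,(\sigma+\sqrt\varepsilon). \tag{14}
$$

**Proposition.** *There are constants $M,\zeta,\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ and the initial state is wide, with $r=r_0$, then there is a stopping time $\tau_0\le3\Lambda/r_0\le\varepsilon$ such that $r\le2r_0$ before $\tau_0$ and*

$$
\mathrm E\int_0^{\tau_0}\mathcal S\,dt\ge\zeta r_0. \tag{15}
$$

The proof is in the Appendix. Its idea is as follows. If (15) fails, the state is close to a balanced two-peak superposition, which is unstable under (3), as noticed in [4,5]. We compare two trajectories that differ in the sign of a single jump. Their centroids separate like $\delta e^{2rt}$, so they cannot both remain balanced for $3\Lambda$ mean waiting times.

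### C. Contraction of the widths

We now prove Result 1. Let $h=k\varepsilon\le1/2$, with $k\ge1$ to be fixed, and put

$$
\mathcal N=V_x+h^2V_p+h^3 .
$$

Since $1/\kappa\le\varepsilon^2\le h$, we have $r_0\le2\kappa^2\mathcal N_0$. Equations (10) and (13) give

$$
\mathrm EZ_t\le\frac{C\mathcal N_0}{h^2}\quad(t\le2h),\qquad \mathrm E\int_0^{2h}\frac{\mathcal S}{\sqrt r}\,dt\le C\kappa\sqrt{\mathcal N_0}. \tag{16}
$$

Whenever the trajectory is wide and not already inside a block, start a block and let it run for the time $\tau_0$ of the Proposition. A block that starts with rate $r_1$ contributes at most $C\Lambda\sqrt{r_1}$ to $\int r^{3/2}dt$. By the strong Markov property it contributes at least $c\sqrt{r_1}$, in conditional mean, to $\int\mathcal S r^{-1/2}dt$.

Since $r_1$ is bounded below on wide states, (16) shows that only finitely many blocks start in $[0,h]$. They are disjoint, end by time $2h$, and cover all wide times in $[0,h]$. Summing over them,

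$$
\mathrm E\int_0^hr^{3/2}\,\mathbf 1_{\rm wide}\,dt\le C\Lambda\kappa\sqrt{\mathcal N_0}.
$$

By Hölder's inequality and $h^3\le\mathcal N_0$,

$$
\frac1h\,\mathrm E\int_0^h\frac r{\kappa^2}\,\mathbf 1_{\rm wide}\,dt\le C\Big(\frac{\varepsilon^4\sqrt{\mathcal N_0}}h\Big)^{2/3}\le\frac{C\mathcal N_0}{k^{8/3}} .
$$

At all other times $r/\kappa^2\le2M^2\varepsilon^2(Z+\varepsilon)$, whose mean is at most $C\mathcal N_0/k^2$. Also $V_x\le(r+1)/\kappa^2$ and $\kappa^{-2}\le\mathcal N_0/k^2$. Hence

$$
\frac1h\int_0^h\mathrm EV_x\,dt\le\frac{C\mathcal N_0}{k^2}.
$$

Choose deterministic times $t_1\in[0,h/3]$ and $t_2\in[2h/3,h]$ with $\mathrm EV_x(t_j)\le C\mathcal N_0/k^2$. Applying (11) from time $t_j$ gives

$$
\mathrm E\,\mathrm{Var}_{\psi_h}\big(x-(h-t_j)p\big)\le C(k^{-2}+h^2)\mathcal N_0+Ch^3 .
$$

Both $x$ and $hp$ are linear combinations of these two operators with bounded coefficients. Therefore

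$$
\mathrm E\mathcal N_h\le C(k^{-2}+h^2)\mathcal N_0+Ch^3 .
$$

Fix $k$ large, and then $\varepsilon_0$ small, so that the coefficient of $\mathcal N_0$ is at most $1/2$. Iteration gives (7) at multiples of $h$. For intermediate times $t\le h$, Eqs. (10) and (11) give $\mathrm E\mathcal N_t\le C\mathcal N_0$. This proves Result 1.

## V. Stochastic dynamics of the centroid

### A. Langevin limit

Under the assumptions of Result 2, $\sup_t\mathrm E\sigma_t^2\to0$. This follows from (10) for $t\le\sqrt\varepsilon$ and from (7) afterwards. Put

$$
z=(\bar x,\bar p),\qquad \mathbf f=(\bar p,\,-\bar p-\langle U'\rangle),\qquad \mathcal M_t=z_t-z_0-\int_0^t\mathbf f\,ds .
$$

By (6) and (10), $\mathcal M$ is a martingale, and its second moments on bounded intervals are bounded uniformly in $\kappa$.

For fixed $\lambda=(\alpha,\beta)$, the operator $K=e^{i(\alpha x+\beta p)}$ satisfies

$$
\mathcal HK=\frac i2(\alpha-\beta)\{p,K\}-\Big(\beta^2+\frac{\alpha^2}{16\kappa^2}\Big)K+i\kappa\big[U(x)-U(x+\beta/\kappa)\big]K .
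$$

Consequently,

$$
\langle\mathcal HK\rangle=(i\lambda\cdot\mathbf f-\beta^2)\langle K\rangle+O(\sigma+1/\kappa),\qquad \langle K\rangle=e^{i\lambda\cdot z}+O(\sigma).
$$

The process $\langle K\rangle\exp[\beta^2t-i\lambda\cdot(z_0+\int_0^t\mathbf f\,ds)]$ thus has drift $O(\sigma+1/\kappa)$, and it differs from $\exp(\beta^2t+i\lambda\cdot\mathcal M_t)$ by $O(\sigma)$. Writing $\mathcal F_s$ for the history up to time $s$, we obtain

$$
\mathrm E\Big|\,\mathrm E\big[e^{i\lambda\cdot(\mathcal M_t-\mathcal M_s)}\big|\mathcal F_s\big]-e^{-\beta^2(t-s)}\Big|\to0 .
$$

The finite-dimensional distributions of $\mathcal M$ therefore converge to those of $(0,\sqrt2W)$.

Tightness follows by a standard martingale argument (cf. [14]). For $\nu>0$, Doob's inequality gives

$$
\mathrm P\Big(\sup_{s\le t\le s+h}|\mathcal M_t-\mathcal M_s|>2\nu\Big)\le\frac1\nu\,\mathrm E\big(|\mathcal M_{s+h}-\mathcal M_s|-\nu\big)_+ .
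$$

By uniform integrability, the right side converges to its Gaussian value, which is $o(h)$. Summing over $O(1/h)$ intervals shows that $\mathcal M$ converges in the uniform topology.

Finally, $|\langle U'\rangle-U'(\bar x)|\le C\sigma$. So $z$ solves the integral form of (9), driven by $\mathcal M$ plus a uniformly vanishing error. The solution map is Lipschitz in the supremum norm, which proves Result 2.

### B. Diffusion constants

Let $U=0$, and let $C_{xp}=\langle\{x,p\}\rangle-2\bar x\bar p$. Write $\mathcal Q[\bar x,\bar p]$ for the covariance rate of the centroid. Equation (6) gives

$$
\mathcal AV_x=C_{xp}+\frac1{8\kappa^2}-\mathcal Q[\bar x],\qquad \mathcal AV_p=2-2V_p-\mathcal Q[\bar p],
$$

$$
\mathcal AC_{xp}=2V_p-C_{xp}-2\mathcal Q[\bar x,\bar p].
$$

Fourth moments are finite for the free master equation, so these identities hold in the mean. Denote the combined ensemble and long-time average by $\langle\!\langle\cdot\rangle\!\rangle$, taken along any sequence of times for which the limits exist. Under the hypotheses of Result 1, the left sides average to zero. The diffusion constants, defined as the averages of the three rates $\mathcal Q$, are therefore exactly

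$$
D_x=\langle\!\langle C_{xp}\rangle\!\rangle+\frac1{8\kappa^2},\qquad D_{xp}=\langle\!\langle V_p-\tfrac12C_{xp}\rangle\!\rangle,\qquad D_p=2-2\langle\!\langle V_p\rangle\!\rangle .
$$

They obey the sum rule $D_x+2D_{xp}+D_p=2+1/8\kappa^2$. From (7), $|C_{xp}|\le2\sqrt{V_xV_p}$ and $V_xV_p\ge1/4\kappa^2$, we get

$$
D_x\le C\varepsilon^2,\qquad |D_{xp}|\le C\varepsilon,\qquad c\,\kappa^{-1/2}\Lambda^{-3/4}\le2-D_p\le C\varepsilon .
$$

At fixed $\delta$, this proves the orders $\kappa^{-1}$ and $\kappa^{-1/2}$ suggested in [5] as upper bounds. It also shows that $D_p$ approaches its classical value from below, exactly at the rate $\kappa^{-1/2}$.

### C. Persistence of the reflection symmetry

We prove Result 3. Let $\Pi$ be the parity operator and $N_t$ the number of jumps. The quantity

$$
n=\tfrac12\big(1-(-1)^{N_t}\langle\Pi\rangle\big)
$$

is the weight of the component with the wrong parity, and $n_0=0$. For $U=0$ one has $\mathcal H\Pi=2L^\dagger\Pi L$. Hence

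$$
\mathcal A\big[(-1)^N\langle\Pi\rangle\big]=(-1)^N\Big\langle\mathcal H\Pi-\sum_\pm J_\pm^\dagger\Pi J_\pm\Big\rangle
=(-1)^N\big[4\,\mathrm{Re}\,\ell^*\langle\Pi L\rangle-2(|\ell|^2+\delta^2r)\langle\Pi\rangle\big].
$$

Odd operators connect only opposite parities. With $\mathcal K=\langle LL^\dagger\rangle$, this gives

$$
|\ell|,\ |\langle\Pi L\rangle|\le2\sqrt{n\mathcal K},\qquad \bar x^2\le4n\langle x^2\rangle,\qquad \bar p^2\le4n\langle p^2\rangle. \tag{17}
$$

Thus $\mathcal An\le12\mathcal K(n+\delta^2)$, and $(n+\delta^2)\exp(-12\int\mathcal K\,dt)$ is a nonnegative supermartingale starting at $\delta^2$. For $\delta=0$ it vanishes identically, which proves (a).

Now let $\delta>0$. The ensemble state $\rho_t$ is a centered Gaussian. For $t\le1$ its moment equations give

$$
ct^3\le\mathrm{Tr}\rho_tx^2\le C(\kappa^{-3/2}+t^3),\qquad ct\le\mathrm{Tr}\rho_tp^2\le C .
$$

For $t\le\min(c_1\varepsilon,1)$ with $c_1\le1$, it follows that

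$$
\mathrm E\int_0^t\mathcal K\,ds\le C(\kappa^{1/2}t+\kappa^2t^4)\le Cc_1\Lambda .
$$

Except with probability $Cc_1+\sqrt\delta$, we therefore have $12\int_0^t\mathcal K\,ds\le\Lambda$ and the supermartingale is below $\delta^{3/2}$. For small $c_1$ and $\delta_0$, this means

$$
\mathrm P(n_t\le\sqrt\delta)\ge11/12. \tag{18}
$$

If (8) fails, then $\varepsilon$ is bounded below along a subsequence, and $\delta\to0$ along it. Equation (18) then holds at a fixed $t>0$. By (17), every limit law of $\bar p_t$ has an atom at zero, unlike the Langevin momentum. Together with Result 2, this proves (b).

On the event in (18), $V_x\ge\langle x^2\rangle/2$. Since $\rho_t$ is Gaussian, $\mathrm E\langle x^2\rangle^2\le\mathrm{Tr}\rho_tx^4=3(\mathrm{Tr}\rho_tx^2)^2$. The Cauchy–Schwarz inequality on the complementary event gives $\mathrm EV_x\ge\frac14\mathrm{Tr}\rho_tx^2$, and the same holds for $p$. Taking $t=c_1\varepsilon$ proves the lower bounds in (c). The upper bounds follow from (7).

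## VI. Conclusion

The classical picture proposed in [5] is correct once the reflection symmetry of the jumps is broken. For a free particle started in a pointer state, the required asymmetry is precisely $\delta=e^{-o(\kappa^2)}$. The same condition gives localization and Langevin motion in every smooth potential of bounded curvature.

Two questions remain open. We have not shown that the process with $\delta=0$ localizes when the only asymmetry comes from the initial state or the potential. Also, Result 3(c) concerns the largest widths over time, and the late-time widths may be smaller than the bound (7).

## Appendix: Instability of wide states

We prove the Proposition by contradiction. The method combines an invariant cone, as in hyperbolic dynamics, with escape from an unstable set by noise (cf. [15]).

The constants are chosen in the following order: $C_1$ large, $\Phi_0$ small, $\theta$ small, and finally $\zeta,1/M,\delta_0$ small. The symbol $o(1)$ denotes a quantity that tends to zero with $\zeta,1/M,\delta_0$ at fixed $\theta$, uniformly in everything else. The constants $C,c$ do not depend on $\Phi_0,\theta,\zeta,M,\delta_0$.

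### 1. A single trajectory

Condition (14) implies $\varepsilon\le\sqrt2/M$ and

$$
r_0\ge M^2\kappa^2\varepsilon^3=M^2\Lambda/\varepsilon,\qquad r_0^2\ge M^4\kappa\Lambda^{3/2}. \tag{A1}
$$

In particular, $3\Lambda/r_0\le\varepsilon$. From now on, measure time in units of $1/r_0$ and $L$ in units of $\sqrt{r_0}$. Equations (3)–(6) and (12) keep their form, and $r=1$ initially. Put

$$
T=3\Lambda,\qquad \mu^2=\frac1{M\Lambda},\qquad X=\frac{\sqrt2\,\kappa\xi}{\sqrt{r_0}},\qquad Y=\frac{\sqrt2\,\eta}{4\sqrt{r_0}} .
$$

With $\tilde X=X-\bar X$ we have $J=\tilde X+i(Y-\bar Y)$. Also $[L,L^\dagger]=1/r_0\le\mu^2$.

Let $\tau$ be the first exit time from the *good set*

$$
Z\le\frac{r_0}{M\kappa^2\varepsilon^2},\qquad |r-1|\le\theta,\qquad |\bar X|\le\theta,
$$

and set $\tau_0=\min(\tau,T)$. On the good set, (2) and (A1) give

$$
\|Y\psi\|\le\mu,\qquad \|(\mathcal HX)\psi\|+\|(\mathcal HY)\psi\|\le C\mu^2 .
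$$

For functions $f$ with bounded derivatives,

$$
[L,f(X)]=\frac{f'(X)}{2r_0},\qquad \mathcal Hf(X)=f'(X)\,\mathcal HX+\frac{1/8-i\kappa}{r_0^2}f''(X).
$$

So $\|[L,f(X)]\|$ and $\|(\mathcal Hf(X))\psi\|$ are both $O(\mu^2)$.

**Suppose that $\mathrm E\int_0^{\tau_0}\mathcal S\,dt<\zeta$.** By (10) and (14), the condition on $Z$ fails before $T$ with probability at most $C/M$. Before $\tau$, the processes $\bar X$ and $\sqrt r$ have drifts bounded by $C\mu^2+\mathcal S$ and variance rates bounded by $\mathcal S$. Since $T\mu^2=3/M$, Doob's inequality gives

$$
\mathrm P(\tau\le T)=o(1). \tag{A2}
$$

Let $u=1$ if either possible jump would leave the good set, and $u=0$ otherwise. Each jump has rate at least $1/3$, so $\mathrm E\int_0^{\tau_0}u\,dt\le3\mathrm P(\tau\le T)=o(1)$.

We also need the weight near the center. Take a smooth $\chi$ with $0\le\chi\le1$, equal to one on $[-\frac13,\frac13]$ and supported in $[-\frac12,\frac12]$. Put $m^2=\|\chi(X)\psi\|^2+\mu^2$. Since

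$$
\|\chi(X)J_\pm\psi\|\le(\tfrac12+\theta+2\delta)m+\mu ,
$$

the value of $m$ after a jump is at most $0.6m+3\mu$. Thus $\mathcal Q[m]\ge cm^2$ whenever $m\ge15\mu$. Equation (6) gives $\mathcal Am^2\le C\mu^2m$, so

$$
\mathcal Am\le C\mu^2-cm\,\mathbf 1_{m\ge15\mu}.
$$

This implies $\mathrm E[m_\Lambda;\tau>\Lambda]\le2e^{-c\Lambda}+C\mu=o(1)$. Integrating the same inequality from time $\Lambda$, and using $m\le2$ and $T\mu^2=o(1)$, gives $\mathrm E\int_\Lambda^{\tau_0}m^2dt=o(1)$. Integrals with $\tau_0<\Lambda$ are understood to be zero.

We collect the errors in $a^2=\mathcal S+m^2+\delta^2+u$, noting that $a\ge\mu$. Then

$$
\mathrm E\int_\Lambda^{\tau_0}a^2dt=o(1). \tag{A3}
$$

Call a time *regular* if $a\le\theta$.

At all times before $\tau$,

$$
|\Delta_\pm\ell|+|\dot{\bar X}|+|\dot{\bar Y}|\le Ca,\qquad |\Delta_\pm r|+|\dot r|\le C(a+a^2),\qquad \|J^2\psi\|\le C(1+a). \tag{A4}
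$$

The derivatives are bounded through $\dot f=\mathcal Af-\frac R2\sum\Delta_\pm f$. The last bound uses $J\psi=\frac{\sqrt R}2(\psi_++\psi_-)$ and $\|J\psi_\pm\|^2=r+\Delta_\pm r+|\Delta_\pm\ell|^2$.

Fix a real smooth function $b(s)$ equal to $1/s$ for $|s|\ge1/4$, and write $b=b(\tilde X)$. By (5), between jumps,

$$
\tfrac d{dt}(O\psi)=GO\psi+\big(\mathcal HO-J^\dagger[O,J]\big)\psi .
$$

Including the time dependence of $\bar X$ and $\bar Y$, this gives

$$
\big\|\tfrac d{dt}(J\psi)-GJ\psi\big\|+\big\|\tfrac d{dt}(b\psi)-Gb\psi\big\|\le Ca. \tag{A5}
$$

We use the norm $\|\varphi\|_1=\|\varphi\|+\|J\varphi\|$. It satisfies $\|J^\dagger\varphi\|\le\|\varphi\|_1$ and $\|f(X)\varphi\|_1\le2\|f\|_{C^1}\|\varphi\|_1$.

At a regular time $u=0$, so $\|Y\psi_\pm\|\le\mu$. Hence $\|YJ\psi\|\le C\mu$ and $\|(J-\tilde X)\psi\|_1\le C\mu$. Moreover, $\tilde Xb-1$ is supported where $\chi=1$, so $\|(\tilde Xb-1)\psi\|_1\le Cm$. At regular times, therefore,

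$$
\|(bJ-1)\psi\|_1+\|(bJ_\pm-1)\psi\|_1\le Ca. \tag{A6}
$$

### 2. Two trajectories

Let $t_1$ be the time of the first jump after $\Lambda$. Let $\psi'$ be generated by the same jump times and signs as $\psi$, except that the sign at $t_1$ is reversed. Primes refer to this trajectory, and $\tau'$ is its exit time from the good set. Put $w=\ell'-\ell$. While both trajectories are good, $|w|\le2\theta+2\mu\le3\theta$.

A multiple $\phi$ of $\psi'$, equal to $\psi$ before $t_1$, evolves by

$$
\dot\phi=(G+w^*J)\phi,\qquad \phi\to(J_\pm-w_\pm)\phi/\sqrt R .
$$

Here $w_\pm=\pm2\delta\sqrt r$ at $t_1$, and $w_\pm=w\mp\delta(\sqrt{r'}-\sqrt r)$ afterwards. Decompose

$$
\phi=\psi+\omega+F,\qquad \omega=(AJ-Bb)\psi,
$$

where $A=\int_{t_1}^tw^*ds$, and $B$ is the sum of the $w_\pm$ over the jumps in $[t_1,t]$. This defines the remainder $F$.

The scale of the perturbation is the continuous process

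$$
\Gamma(t_1)=2\delta,\qquad \dot\Gamma=\max(|w|,\Gamma).
$$

Let $v=\varsigma(rA-B)$, where the sign $\varsigma$ reverses at every jump and $v(t_1)>0$. Define

$$
q=\frac v\Gamma-r,\qquad y=\frac{\|F\|}\Gamma,\qquad \Phi=|q|^2+C_1y^2\quad(C_1\ge1).
$$

We stop at the first time $\tau_*\ge t_1$ at which $\tau_0$ or $\tau'$ has occurred, $\Phi\ge\Phi_0$, or $\Gamma=4\theta$. The following estimates hold for $t_1\le t<\tau_*$.

*Separation of the centroids.* We have $|A|\le\Gamma$ and $|B|\le3\Gamma$. With $D=\phi-\psi$, it follows that

$$
\|\omega\|+\|D\|\le C\Gamma,\qquad \|\omega\|_1\le C\Gamma(1+a),\qquad \|JD\|\le C .
$$

The last bound uses $\|J\phi\|^2=(r'+|w|^2)\|\phi\|^2$. The identity

$$
w\|\phi\|^2=\langle J^\dagger\psi|D\rangle+\langle D|J\psi\rangle+\langle D|JD\rangle
$$

then gives $|w|\le C\Gamma$ at all times.

At regular times it gives more. The first two terms equal $2\,\mathrm{Re}\langle J\psi|D\rangle+O(\mu\Gamma)$. By (A6), $\langle J\psi|\omega\rangle=rA-B+O(a\Gamma)$. The last term is

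$$
\langle\omega|J\omega\rangle+\langle J^\dagger\omega|F\rangle+\langle F|JD\rangle=O(\Gamma^2+\Gamma y).
$$

Writing $\mathcal E=y+a+\Gamma$, we obtain at regular times

$$
\varsigma w/\Gamma=2(r+\mathrm{Re}\,q)+O(\mathcal E). \tag{A7}
$$

For small $\Phi_0$ and $\theta$, this implies $|w|\ge\Gamma$, so that $\dot\Gamma=|w|$. Inserting (A7) into $\dot v=\varsigma(rw^*+\dot rA)$ yields, again at regular times,

$$
\dot q=-2(r+\mathrm{Re}\,q)\,q+O(\mathcal E). \tag{A8}
$$

*The remainder.* Between jumps, (A5) gives $\dot F=(G+w^*J)F+g_0$, with

$$
\|g_0\|\le|w|\,\|J\omega\|+C\Gamma a\le C\Gamma(\Gamma+a).
$$

Consequently,

$$
\tfrac d{dt}\|F\|^2=-\|(J-w)F\|^2+(r+|w|^2)\|F\|^2+2\,\mathrm{Re}\langle F|g_0\rangle. \tag{A9}
$$

At a jump, $F\to[(J_\pm-w_\pm)F+g_\pm]/\sqrt R$. With $b_\pm=b(\tilde X-\Delta_\pm\bar X)$, substitution gives

$$
\begin{aligned}
g_\pm={}&-w_\pm\omega+A(\Delta_\pm\ell)J_\pm\psi-B[J,b]\psi\\
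&+(B+w_\pm)(b_\pm-b)J_\pm\psi+w_\pm(bJ_\pm-1)\psi .
\end{aligned} \tag{A10}
$$

We now bound the drift of $\min(\Phi,\Phi_0)$ in three cases.

*(i) The time is regular and $\|JF\|\le\Gamma$.* Then $\|JD\|\le C\Gamma$, so

$$
\sqrt{r'}\,\|\phi\|=\|(J-w)\phi\|=\sqrt r+O(\Gamma),
$$

and $w_\pm=w+O(\delta\Gamma)$. By (A4) and (A6), each term of (A10) has $\|\cdot\|_1$-norm at most $C\Gamma(\Gamma+a)$.

Use $J_\pm-w_\pm=J-w\pm\delta\sqrt{r'}$, and move this operator onto $g_\pm$ in the cross term. The jump part of $\mathcal A\|F\|^2$ is then at most

$$
\|(J-w)F\|^2+(\delta^2r'-R)\|F\|^2+C\|F\|\Gamma(\Gamma+a)+C\Gamma^2(\Gamma+a)^2 .
$$

The first term cancels against (A9), and the coefficients of $\|F\|^2$ add to $|w|^2+\delta^2(r'-r)$. Since $\dot\Gamma\ge\Gamma$, we get

$$
\mathcal Ay^2\le-y^2+C(\Gamma+a)^2 .
$$

At a jump, (A7) gives $v\to-v+\varsigma w+O(a\Gamma)=v^*+O(\mathcal E\Gamma)$. Hence $q\to q^*+O(\mathcal E)$. Together with (A8),

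$$
\mathcal A|q|^2\le-3|q|^2+C|q|\mathcal E+C\mathcal E^2\le C\mathcal E^2 .
$$

Fix $C_1$ large enough to absorb the $y^2$ part of this bound. Then $\mathcal A\Phi\le C(\Gamma^2+a^2)$, and truncation at $\Phi_0$ can only lower the drift.

*(ii) The time is regular and $\|JF\|>\Gamma$.* For small $\Phi_0$, Eq. (A9) gives $\frac d{dt}y^2\le-1/2$. Equation (A8) gives $\frac d{dt}|q|^2\le C\sqrt{\Phi_0}$. Jumps add at most $R\Phi_0\le2\Phi_0$ to the drift of the truncated function. The total is negative once $\Phi_0$ is small.

*(iii) The time is not regular.* Equations (A4) and (A9), with $|w|\le C\Gamma$, give $\dot\Phi\le C(1+a^2)$. Jumps again add at most $2\Phi_0$. Since $a>\theta$, the total is at most $Ca^2/\theta^2$.

In all cases,

$$
\mathcal A\min(\Phi,\Phi_0)\le C\Gamma^2+Ca^2/\theta^2. \tag{A11}
$$

### 3. Escape from the good set

With probability $1-o(1)$, we have $\tau>T$ and $t_1\le2\Lambda$, and the jump at $t_1$ occurs from a regular state. This follows from (A2), (A3) and $1/2\le R\le2$ before $\tau$.

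If the jump occurs from a regular state, (A10) with $A=B=0$ and $\omega=0$ gives $y(t_1)\le C\theta$. Also $q(t_1)=\sqrt{r(t_1-)}-r(t_1)=O(\theta)$. So $\Phi(t_1)\le C\theta^2$.

Since $\dot\Gamma\ge\Gamma$, we have $\int_{t_1}^{\tau_*}\Gamma^2dt\le8\theta^2$. By (A3), (A11) and optional stopping, $\Phi$ reaches $\Phi_0$ with probability at most $C\theta^2/\Phi_0+o(1)$. Fix $\theta$ so that the first term is at most $1/8$.

At regular times, $\Gamma\le|w|\le3\theta$. To rise from $3\theta$ to $4\theta$, the process $\Gamma$ must therefore spend a time $\ln(4/3)$ with $a>\theta$. By (A3), this has probability $o(1)$.

On the other hand, $\Gamma\ge2\delta e^{t-t_1}$ forces $\tau_*<t_1+\Lambda$. Only one cause of stopping remains, and we conclude that

$$
\mathrm P(\tau_*=\tau'\le T)\ge3/4. \tag{A12}
$$

Let $\mathrm P'$ be the law of the jump record under which $\psi'$ follows the unraveling. Its density on $\mathcal F_t$ is

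$$
\prod_{\rm jumps}\frac{r'}r\,\exp\int_0^t(R-R')\,ds=\|\phi\|^2\exp\int_0^t\big[\delta^2(r-r')-|w|^2\big]ds .
$$

The equality holds because $\frac d{dt}\ln\|\phi\|^2=r-r'+|w|^2$ between jumps, while a jump multiplies $\|\phi\|^2$ by $r'/r$.

On the event in (A12), just before $\tau'$ we have $\|\phi\|^2=1+O(\theta)$ and $\int|w|^2ds\le C\theta^2$, and $\delta^2T=o(1)$. A jump at $\tau'$ changes the density by a factor $1+O(\theta)$. For small $\theta$ the density at $\tau'$ is thus at least $1/2$, and

$$
\mathrm P'(\tau'\le T)\ge3/8 .
$$

But $\psi'$ has the same law under $\mathrm P'$ as $\psi$ has under $\mathrm P$. This contradicts (A2) once $\zeta$, $1/M$ and $\delta_0$ are small enough. Hence $\mathrm E\int_0^{\tau_0}\mathcal S\,dt\ge\zeta$, which is (15) in the original units. ∎
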